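# A one-rule proof of the O(fes + p) reduction for safe bicycle network design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluschnik proved that every instance of Safe Bicycle Network with Bounded Detours can be reduced in polynomial time to an equivalent instance with O(f + p) vertices and edges. Here f is the feedback edge number and p is the number of terminal pairs. We give a short, self-contained proof that uses one local rule and one degree count. It also improves the bounds from 5f + 4p vertices and 6f + 4p edges to 3f + 4p − 2 vertices and 4f + 4p − 3 edges.

## 1. The problem and the result

An instance of **Safe Bicycle Network with Bounded Detours** (SBNBD) [1] consists of:

- a simple undirected graph G whose edges have positive integer lengths θ(e);
- a partition of the edges into *safe* and *unsafe* edges, with a positive integer cost c(e) for each unsafe edge;
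- p ≥ 1 pairs {sᵢ, tᵢ} of distinct vertices, whose members are called *terminals*;
- an integer budget k ≥ 0 and a rational number α ≥ 1.

The question is whether one can make unsafe edges of total cost at most k safe, so that each pair {sᵢ, tᵢ} is joined by a safe path of length at most α·dist(sᵢ, tᵢ). Distances are measured in the whole graph G. Two instances are *equivalent* if they have the same answer.

A *feedback edge set* is a set of edges that meets every cycle. The *feedback edge number* is the smallest size of such a set. Throughout, f denotes the feedback edge number of G, and q denotes the number of distinct terminals. Thus 2 ≤ q ≤ 2p.

**Theorem.** *Every instance of SBNBD can be mapped in polynomial time to an equivalent instance of SBNBD with at most 3f + 2q − 2 vertices and at most 4f + 2q − 3 edges. In particular, the new instance has O(f + p) vertices and edges.*

### Previous work

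The O(f + p) bound is the main structural theorem of Fluschnik [1], who obtains 5f + 4p vertices and 6f + 4p edges. I know of no other proof. The later paper [2] quotes the resulting fixed-parameter algorithm, but studies the all-pairs spanner problem.

The proof in [1] computes a minimum feedback edge set, prunes the remaining forest, and shortens its paths of degree-two vertices, called corridors. It uses a leaf rule and four corridor rules, with nine cases in all. Their correctness rests on a replacement lemma and a dominance lemma. The size bound comes from counting four classes of vertices in the forest.

Deleting leaves and suppressing degree-two vertices are classical operations, and I claim no novelty for them. They are the simplest degree tests for Steiner trees (see [3]). Performing them in multigraphs is standard for Feedback Vertex Set [4, Section 3.3]. Bazgan et al. [5] use degree-one and degree-two rules to reduce a different, two-terminal problem to 5f + 2 vertices and 6f + 2 edges. Bounding the number of vertices of degree at least three by a degree sum is folklore.

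### What is new

The contribution is a simpler proof of Fluschnik's theorem, with better constants.

The case analysis in [1] has two sources. A corridor may be safe or unsafe, and its ends may already be adjacent. In the latter case the two connections are compared by safety, length and cost.

We remove the first distinction by giving safe edges cost zero, a view that [1] mentions in its discussion of spanners. We remove the second by allowing parallel edges and never comparing them. Then *every* non-terminal of degree at most two can be eliminated, and the size bound is a single inequality. Running the same rule backwards at most f times makes the graph simple again, so this last step needs no new correctness argument.

The algorithm computes no feedback edge set, and the proof needs no corridors, dominance arguments or vertex classes. No external result is used.

## 2. The proof

Give every safe edge cost 0. Each edge now has a *label* (θ(e), c(e)), and it is safe exactly when its cost is 0. We regard paths and cycles as edge sets, and extend θ and c to edge sets by summation.

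The answer to an instance is yes if and only if there are sᵢ–tᵢ paths Pᵢ such that

$$
\theta(P_i)\le \alpha\cdot\operatorname{dist}(s_i,t_i)\ \text{ for all } i,
\qquad\text{and}\qquad
c(P_1\cup\dots\cup P_p)\le k. \tag{$*$}
$$

Indeed, the safe paths provided by a solution satisfy (∗). Conversely, given such paths, we make their unsafe edges safe.

During the proof we allow parallel edges, but no loops. The degree of a vertex is its number of incident edges, and two parallel edges form a cycle.

> **Rule.** Let v be a non-terminal of degree at most two. Delete v. If v had two distinct neighbours u and w, add a new edge uw whose label is the sum of the labels of uv and vw. Do this even if u and w are already adjacent.

**Lemma.** *The Rule preserves the answer and all distances between terminals. It does not increase the feedback edge number.*

*Proof.* If v has at most one neighbour, then it lies on no path between two terminals. The Rule only deletes v, so all claims hold.

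Otherwise, let e and e′ be the two edges at v, and let g be the new edge. Consider the edge sets of the old graph that contain both or neither of e and e′. Replacing {e, e′} by g maps these sets bijectively to the edge sets of the new graph. This bijection preserves lengths, costs and unions.

Since v is a non-terminal of degree two, every cycle and every path between terminals is such a set. The bijection matches cycles with cycles, and s–t paths with s–t paths for all terminals s and t. Hence it preserves the distances between terminals and condition (∗). Finally, a feedback edge set of the old graph becomes one of the new graph when any occurrence of e or e′ in it is replaced by g. ∎

*Proof of the Theorem.* If some pair is disconnected in G, output a fixed no-instance: one pair joined by one unsafe edge, with budget 0. This meets the bounds because q ≥ 2. So assume that every pair is connected.

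**Step 1: apply the Rule for as long as possible.** Let H be the resulting multigraph, with n vertices and m edges. Every non-terminal of H has degree at least three. By the Lemma, every pair is still connected, so every terminal has degree at least one. Also by the Lemma, H is a forest plus at most f edges, so m ≤ n − 1 + f. Summing the degrees gives

$$
3(n-q)+q\ \le\ 2m\ \le\ 2(n-1+f).
$$

Therefore n ≤ 2f + 2q − 2 and m ≤ 3f + 2q − 3.

**Step 2: make the graph simple.** Suppose that H has exactly r ≥ 2 edges between u and w. Since G is simple, at least r − 1 of them were created by the Rule, and these have length at least 2. Subdivide r − 1 such edges. That is, replace an edge with label (ℓ, γ) by a path u–x–w through a new non-terminal x, with labels (ℓ − 1, γ) and (1, 0). Applying the Rule to x undoes the subdivision, so by the Lemma the answer does not change.

Do this for every class of parallel edges. The result is a simple graph with positive integer lengths. Declaring its edges of cost zero safe and the others unsafe gives a valid, equivalent instance of SBNBD.

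Every feedback edge set of H contains at least r − 1 edges from each class of r parallel edges. So we made at most f subdivisions in total. Each adds one vertex and one edge, so the output has at most 3f + 2q − 2 vertices and at most 4f + 2q − 3 edges.

The algorithm applies the Rule at most |V(G)| times and makes at most f subdivisions. No step increases the total length or the total cost of the graph. The running time is therefore polynomial, whether numbers are written in unary or in binary. ∎

## 3. Consequences

As in [1], the Theorem bounds the numbers of vertices and edges, not the bit length of the labels. This suffices for fixed-parameter tractability.

**Corollary.** *SBNBD can be solved in time $2^{3f+4p}\cdot|I|^{O(1)}$, where |I| is the input size.*

*Proof.* Step 2 does not change the number of unsafe edges, so the output has at most 3f + 2q − 3 < 3f + 4p of them. Try every subset of these edges. Check its cost against the budget, and check the detour bounds by shortest-path computations. ∎

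The reduction also keeps the structural properties that [1] uses in preprocessing. If all pairs are connected, it leaves the pairs, k, α and the terminal distances unchanged. Since it does not depend on k, it preserves the optimum cost. Moreover, the edges of H stand for internally disjoint paths of G, and each subdivided edge stands for a path with at least two edges. The output graph is therefore a topological minor of G. In particular, planarity is preserved, and neither the treewidth nor the maximum degree increases.

The dominance tests of [1] may remove further edges from particular instances, but the theorem does not need them.
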